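\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Wi}{\mathrm{Wi}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title{Dissipation Bounds for Viscoelastic Couette Flow: Finite Extensibility and an Obstruction for Oldroyd-B Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plane Couette flow of a polymer solution depends on the Reynolds number $\Rey$, the Weissenberg number $\Wi$ and the solvent fraction $\beta$ of the viscosity. For the Oldroyd-B model, upper bounds on the mean dissipation are known only when elasticity is weak. It has been proposed that auxiliary functionals built from products of integrals could lead into the strongly elastic regime. We address this question with three theorems. First, we bound the dissipation at all parameter values by the wall-normal polymer stretch in a thin boundary layer. For the FENE-P model this gives an unconditional bound, uniform in $\Wi$ and in $\Rey\ge1$. Second, for the Oldroyd-B model with $\Wi>1$, we show that no $C^1$ function of finitely many integrals of smooth pointwise functions of position, velocity and conformation gives a finite bound. The threshold $1$ is sharp. Finally, if the velocity enters through its energy and finitely many modes, the same obstruction appears once $\Wi^2\Rey/\beta$ is large. The last two proofs construct oscillating states of arbitrarily large dissipation on which all the integrals are asymptotically stationary. We do not decide whether smooth Oldroyd-B solutions themselves have bounded dissipation.
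\end{abstract}

\section{Introduction}

A dilute polymer solution with velocity $u$, pressure $p$ and positive definite conformation tensor $c$ is described by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+G\di\tau,\qquad \di u=0,\\
&\p_tc+(u\cdot\nabla)c=(\nabla u)c+c(\nabla u)^T-\Wi^{-1}\tau,
\end{aligned}\right.
\end{equation}
where $\nu=\beta/\Rey$, $G=(1-\beta)/(\Rey\,\Wi)$ and $0<\beta<1$. The polymer stress is
\[
\tau=c-I\quad\text{(Oldroyd-B)},\qquad\text{or}\qquad
\tau=\frac{c}{1-\tr c/b}-I\quad\text{(FENE-P)}.
\]
In the second model the extension of the polymers is limited by $\tr c<b$.

We work in the three-dimensional channel $\Omega=\{|x_2|<1/2\}$, with all fields periodic in $x_1$ and $x_3$, of periods $L_1$ and $L_3$. The flow is driven by the walls:
\begin{equation}\label{bc}
u=\pm\tfrac12e_1\quad\text{on } x_2=\pm\tfrac12 .
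\end{equation}
Writing $\av{\cdot}$ for the average over $\Omega$, the dissipation and its time average are
\[
\E=\av{\nu|\nabla u|^2+\frac{G}{2\Wi}\tr(\tau c^{-1}\tau)},\qquad
\overline{\E}=\limsup_{T\to\infty}\frac1T\int_0^T\E\,dt .
\]

The standard way to bound $\overline{\E}$ independently of the initial data is to find an \emph{auxiliary functional} $V(u,c)$ and a constant $B$ such that
\begin{equation}\label{aux}
\E(u,c)+\LL V(u,c)\le B\quad\text{for every state }(u,c).
\end{equation}
Here $\LL V$ is the derivative of $V$ along \eqref{sys}. A \emph{state} is a smooth pair with $\di u=0$, with $u$ satisfying \eqref{bc} and with $c$ positive definite (and $\tr c<b$ for FENE-P). If $V$ is bounded below, then \eqref{aux} gives $\overline{\E}\le B$.

Chen, Chernyshenko and Wynn \cite{CCW} recently obtained the first bounds of this kind for the Oldroyd-B model. At large $\Rey$ their result requires $\Wi/\beta=O(\Rey^{-1})$. In his account of that work, Goluskin \cite{G} poses the problem of finding bounds for all $\Rey$ at fixed $\Wi$, or even for all $\Wi$. He doubts that more general single integrals $V=\av{f(x,u,c)}$ can go much further, and he proposes functionals involving products of such integrals as a way to reach larger $\Wi$. Our aim is to determine whether these methods can achieve the two goals.

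Theorem \ref{thm1} shows that both goals are achieved as soon as the polymers are finitely extensible. For FENE-P we prove
\[
\overline{\E}\le\max\Big\{\frac12,\frac{4\beta}{\Rey}\Big\}\Big(1+\frac{2(1-\beta)b}{\beta}\Big)
\]
at all parameter values. For Oldroyd-B the same short argument gives a criterion of Kato type: $\overline{\E}$ is finite if and only if the single component $c_{22}$ has finite mean in a thin wall layer.

Our main result, Theorem \ref{thm2}, shows that for Oldroyd-B the proposed functionals cannot achieve the second goal. If $\Wi>1$, then \eqref{aux} fails for every $B$ and every
\begin{equation}\label{class}
V=F\big(\av{f_1(x,u,c)},\dots,\av{f_m(x,u,c)}\big),
\end{equation}
whatever the values of $\Rey$ and $\beta$. Apart from smoothness, nothing is assumed about $F$ or the $f_j$. Theorem \ref{thm3} rules out the first goal for those $V$ in which the velocity enters through its energy and finitely many modes, while the integrals of $c$ remain arbitrary. Such functionals fail when $\Wi^2\Rey\ge C_0\beta$. Both theorems concern inequality \eqref{aux}. The states used to prove them are not solutions, and the boundedness of $\overline{\E}$ along actual Oldroyd-B flows remains open.

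We now comment on earlier work. The boundary layer profile in Theorem \ref{thm1} goes back to Hopf \cite{Hopf} and to the Newtonian bound of Doering and Constantin \cite{DC}; see \cite{FAW} for a survey. Kato \cite{Kato} used a corrector of the same width to reduce the inviscid limit to a condition near the wall. The auxiliary functional method is reviewed in \cite{CGHP}. It is sharp for dissipative ordinary differential equations \cite{TGD}, and an analogous result for the Navier-Stokes equations is in \cite{RT}. Products of integrals improve on quadratic functionals both for mean energy in the Kuramoto-Sivashinsky equation \cite{GF} and for global stability of Newtonian flows \cite{FGC,DCG}. For Oldroyd-B, the closest negative result known to us is the failure of energy stability found by Doering, Eckhardt and Schumacher \cite{DES}. Our use of oscillating sequences follows the ideas of Tartar \cite{Tartar} and of DiPerna and Majda \cite{DM}. Theorem \ref{thm3} also borrows Nash's decomposition into rank-one matrices \cite{Nash} and the use of parallel jets to carry a Reynolds stress, as in \cite{DS}.

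Section 2 fixes notation and contains three lemmas. The theorems are stated and proved in Section 3, which closes with the questions left open.

\section{Notations and preliminaries}

We write $(\nabla u)_{ij}=\p_ju_i$, $A:A'=\tr(A^TA')$ and $\sym A=(A+A^T)/2$. The cone of positive definite symmetric $3\times3$ matrices is $\mathbb{S}_+$, and $\PP$ is the Leray projector on $\Omega$. For $0<\delta\le1/2$, the average over the wall layers $\{|x_2|>1/2-\delta\}$ is $\av{\cdot}_\delta$. The average over $\xi\in\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$ is $[\,\cdot\,]$, and $\Delta^{-1}$ is the mean-zero inverse Laplacian on $\mathbb{T}^3$.

The free energies of the two models are (see, e.g., \cite{HL})
\[
W=\tfrac12(\tr c-\log\det c-3),\qquad
W=\tfrac12\big(-b\log(1-\tr c/b)-\log\det c-3\big).
\]
In both cases $W\ge0$ and $\p_cW=\frac12c^{-1}\tau$.

\begin{Lemma}\label{energy}
Let $\zeta(x_2)$ be Lipschitz with $\zeta(\pm\frac12)=\pm\frac12$. Every smooth solution of \eqref{sys}--\eqref{bc} satisfies
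\begin{equation}\label{en}
\frac{d}{dt}\av{\tfrac12|u-\zeta e_1|^2+GW}=-\E+\av{\zeta'(\nu\p_2u_1+G\tau_{12}-u_1u_2)}.
\end{equation}
\end{Lemma}

\begin{proof}
Testing the momentum equation with $u-\zeta e_1$ gives
\[
\frac{d}{dt}\av{\tfrac12|u-\zeta e_1|^2}=\av{\nabla(u-\zeta e_1):(u\otimes u-\nu\nabla u-G\tau)},
\]
and $\av{\nabla u:u\otimes u}=0$. Since $\tau$ commutes with $c$, we also have $(\p_t+u\cdot\nabla)W=\tau:\nabla u-\tr(\tau c^{-1}\tau)/(2\Wi)$. Average this identity, multiply it by $G$ and add.
\end{proof}

The rest of this section concerns the Oldroyd-B model. Set
\[
\RR(A,c)=Ac+cA^T-\Wi^{-1}(c-I),
\]
and denote the acceleration of a state by
\[
\mathcal{A}=\PP\big(\nu\Delta u-(u\cdot\nabla)u+G\di c\big)+(u\cdot\nabla)u .
\]
For $f\in C^\infty(\overline\Omega\times\mathbb{R}^3\times\mathbb{S}_+)$, the derivative of $\av{f(x,u,c)}$ along \eqref{sys} is
\begin{equation}\label{lie}
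\LL\av{f}=\av{\p_uf\cdot\mathcal{A}+\p_cf:\RR(\nabla u,c)+u\cdot\p_xf}.
\end{equation}
We say that $V$ is of \emph{integral type} if it has the form \eqref{class}, with such integrands $f_j$ and with $F\in C^1(\mathbb{R}^m)$. Then $\LL V=\sum_j\p_jF\,\LL\av{f_j}$.

Let $\LL_0\av{f}$ denote the right-hand side of \eqref{lie} with $\p_uf(x,u,c)$ replaced by $\p_uf(x,u,I)$. The next lemma says that terms coupling $u$ and $c$ must cancel in any successful functional.

\begin{Lemma}\label{sep}
If $V$ is of integral type and satisfies \eqref{aux}, then $\LL V=\sum_j\p_jF\,\LL_0\av{f_j}$ at every state.
\end{Lemma}

\begin{proof}
Fix a state $(u,c)$ and let $f=\sum_j\p_jF\,f_j$, with the numbers $\p_jF$ evaluated at this state. The matrices $y\otimes y$ span the symmetric matrices, and $\mathbb{S}_+$ is connected. It therefore suffices to prove that
\begin{equation}\label{mixed}
\p_c(z\cdot\p_uf)(x_0,u(x_0),c_*):y\otimes y=0
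\end{equation}
for all $x_0\in\Omega$, $c_*\in\mathbb{S}_+$ and $y,z\in\mathbb{R}^3$.

Choose a unit vector $n$ orthogonal to $y$ and $z$, and put
\[
E(s)=y\otimes y\,\cos s+(z\otimes n+n\otimes z)\sin s .
\]
For small $r$, let $c^r$ be a smooth convex combination of $c$ and $c_*$ which equals $c_*$ on $B_r(x_0)$ and $c$ outside $B_{2r}(x_0)$. Take $0\not\equiv\vartheta\in C_c^\infty(B_r(x_0))$. For small $\varepsilon>0$, consider the states $(u,c_k)$ with $c_k=c^r+\varepsilon\vartheta E(kn\cdot x)$. As $k\to\infty$,
\[
\di c_k=k\varepsilon\vartheta z\cos(kn\cdot x)+O(1)
=\varepsilon\curl\big(\vartheta\sin(kn\cdot x)\,z\times n\big)+O(1).
\]
Hence $\mathcal{A}=Gk\varepsilon\vartheta z\cos(kn\cdot x)+O(1)$ in $L^2$. The other terms of \eqref{lie} stay bounded, so
\begin{align*}
\lim_{k\to\infty}\frac1k\LL\av{f_j}
&=\frac{G\varepsilon}{2\pi}\av{\vartheta\int_0^{2\pi}z\cdot\p_uf_j\big(x,u,c_*+\varepsilon\vartheta E(s)\big)\cos s\,ds}\\
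&=\frac{G\varepsilon^2}{2}\av{\vartheta^2\,\p_c(z\cdot\p_uf_j)(x,u,c_*):y\otimes y}+O(\varepsilon^3).
\end{align*}
By \eqref{aux}, $\LL V(u,c_k)\le B$. Divide this by $k\varepsilon^2\av{\vartheta^2}$ and let $k\to\infty$, $\varepsilon\to0$ and $r\to0$, in this order. The arguments of $\p_jF$ converge to their values at $(u,c)$. Thus the left-hand side of \eqref{mixed} is nonpositive. Replacing $z$ by $-z$ shows that it vanishes.
\end{proof}

We next describe the oscillating states. Their ingredients are:
\begin{itemize}
\item a smooth solenoidal field $\bar u$ satisfying \eqref{bc};
\item a field $U=\curl_\xi\Psi$, with $\Psi(x,\xi)$ smooth on $\overline\Omega\times\mathbb{T}^3$;
\item a finite partition of $\mathbb{T}^3$ into sets $Q_i$ of positive measure, and smooth maps $c_i:\overline\Omega\to\mathbb{S}_+$.
\end{itemize}
Put $\bc(x,\xi)=\sum_ic_i(x)1_{Q_i}(\xi)$ and $\bar c=[\bc]$. Let $\bc^\eta$ be the mollification of $\bc$ in $\xi$ at scale $\eta$. Let $0\le\chi\le1$ be smooth and compactly supported in $(0,L_1)\times(-\frac12,\frac12)\times(0,L_3)$. Then
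\begin{equation}\label{states}
u^k=\bar u+k^{-2}\curl\big(\chi\Psi(x,kx)\big),\qquad
c^k=(1-\chi)\bar c+\chi\,\bc^\eta(x,kx)
\end{equation}
defines a state. Uniformly in $x$, we have
\[
u^k=\bar u+O(k^{-1}),\qquad \nabla u^k=\nabla\bar u+\chi(\nabla_\xi U)(x,kx)+O(k^{-1}).
\]
We write $\Lim$ for the iterated limit in which $k\to\infty$, then $\eta\to0$, and then $\chi\to1$ almost everywhere. Periodic averaging and dominated convergence give, for every continuous $\Phi$,
\begin{equation}\label{young}
\Lim\av{\Phi(x,u^k,\nabla u^k,c^k)}=\av{[\Phi(x,\bar u,\nabla\bar u+\nabla_\xi U,\bc)]}.
\end{equation}

\begin{Lemma}\label{crate}
Let $A_i(x)$ be the mean of $\nabla\bar u+\nabla_\xi U$ over $Q_i$, and suppose that
\begin{equation}\label{phase}
\RR(A_i,c_i)=(\bar u\cdot\nabla)c_i\quad\text{for every }i.
\end{equation}
If $(\bar u\cdot\nabla)\bar u=0$, or if $f$ does not depend on $u$, then along \eqref{states}
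\[
\Lim\av{\p_cf:\RR(\nabla u^k,c^k)+u^k\cdot\p_xf}=0.
\]
\end{Lemma}

\begin{proof}
The map $\RR$ is affine in $A$. By \eqref{young} and \eqref{phase}, the limit is therefore
\[
\sum_i|Q_i|\av{\p_cf(x,\bar u,c_i):(\bar u\cdot\nabla)c_i+\bar u\cdot\p_xf(x,\bar u,c_i)}.
\]
Under either hypothesis, the $i$-th integrand is $\di\big(\bar u\,f(x,\bar u(x),c_i(x))\big)$, whose average is zero.
\end{proof}

\section{Main results}

We begin with the positive result. For a global solution, put
\[
m_\delta=\limsup_{T\to\infty}\frac1T\int_0^T\av{c_{22}}_\delta\,dt .
\]

\begin{Theorem}\label{thm1}
Let $\Rey,\Wi>0$, $0<\beta<1$ and $0<\delta\le\min\{\frac12,4\nu\}$. For either model, every global smooth solution of \eqref{sys}--\eqref{bc} satisfies
\begin{equation}\label{layer}
\overline{\E}\le\frac{2\nu}{\delta}\Big(1+\frac{2(1-\beta)}{\beta}\,m_\delta\Big).
\end{equation}
In particular, for the FENE-P model,
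\begin{equation}\label{fene}
\overline{\E}\le\max\Big\{\frac12,\frac{4\beta}{\Rey}\Big\}\Big(1+\frac{2(1-\beta)b}{\beta}\Big).
\end{equation}
For the Oldroyd-B model, $\overline{\E}<\infty$ if and only if $m_\delta<\infty$.
\end{Theorem}

\begin{proof}
In Lemma \ref{energy}, take $\zeta'=1/(2\delta)$ in the wall layers and $\zeta'=0$ elsewhere. The last term of \eqref{en} becomes $\av{\nu\p_2u_1+G\tau_{12}-u_1u_2}_\delta$.

The horizontal mean of $u_2$ vanishes, so in each layer we may subtract from $u_1$ its wall value. At distance $d<\delta$ from the wall,
\[
|(u_1\mp\tfrac12)u_2|\le\frac d2\int|\p_2u|^2\,dx_2,
\]
where the integral is taken across that layer. It follows that
\[
|\av{u_1u_2}_\delta|\le\frac\delta8\av{|\nabla u|^2}\le\frac12\E .
\]
Next, $\tau_{12}=(c^{-1/2}\tau e_1)\cdot(c^{1/2}e_2)$, so that $\tau_{12}^2\le c_{22}\tr(\tau c^{-1}\tau)$. With $X=\nu+2G\Wi\av{c_{22}}_\delta$, the Cauchy-Schwarz inequality gives
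\[
\av{\nu\p_2u_1+G\tau_{12}}_\delta\le\Big(\frac{X\E}{2\delta}\Big)^{1/2}\le\frac14\E+\frac{X}{2\delta}.
\]
Therefore
\[
\frac{d}{dt}\av{\tfrac12|u-\zeta e_1|^2+GW}+\frac14\E\le\frac{X}{2\delta}.
\]
Since $W\ge0$ and $G\Wi/\nu=(1-\beta)/\beta$, averaging in time proves \eqref{layer}.

For FENE-P we have $c_{22}<b$, and the largest allowed $\delta$ gives \eqref{fene}. For Oldroyd-B we have $c_{22}\le\tr c\le2\tr(\tau c^{-1}\tau)+6$. Hence $m_\delta\le 6+2\Wi\,\overline{\E}/(G\delta)$, which gives the converse implication.
\end{proof}

\begin{Remark}\label{small}
For Oldroyd-B, a functional of the form used in \cite{CCW} satisfies \eqref{aux} whenever $\Wi<1$ and $\nu>1/16$. Indeed, let $V_0=\frac12\av{|u-x_2e_1|^2+G\tr c}$. The estimate of $u_1u_2$ above, with $\delta=1/2$, and the inequality $c_{12}\le\frac12\tr c$ give
\[
\LL V_0\le-\Big(\nu-\frac1{16}\Big)\av{|\nabla u|^2}-\frac G2\Big(\frac1\Wi-1\Big)\av{\tr c}+\nu+\frac{3G}{2\Wi}.
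\]
Moreover $\LL\av{\log\det c}=\Wi^{-1}\av{\tr c^{-1}-3}$. Thus $V=aV_0-\frac G2\av{\log\det c}$ works for large $a$.
\end{Remark}

The remark shows that the number $1$ in our main theorem cannot be lowered.

\begin{Theorem}\label{thm2}
Consider the Oldroyd-B model with $\Wi>1$ and arbitrary $\Rey>0$, $0<\beta<1$ and $L_1,L_3>0$. For every $V$ of integral type, the supremum of $\E+\LL V$ over all states is infinite.
\end{Theorem}

\begin{proof}
We use \eqref{states} with $\bar u=x_2e_1$, whose gradient is $N=e_1\otimes e_2$. There will be two phases: a cube of highly stretched polymer, and its complement. Neither $U$ nor $\bc$ will depend on $x$.

\medskip\noindent\emph{Step 1. The two phases.}
For $e=(\cos\theta,\sin\theta,0)$ and $0<s<1$, put
\[
c_1=\frac1s\,e\otimes e+\frac{2}{3-s}(I-e\otimes e),\qquad
A_1=\frac{I-c_1^{-1}}{2\Wi}=\frac{1-s}{4\Wi}(3e\otimes e-I).
\]
Then $\tr A_1=0$ and $\RR(A_1,c_1)=0$. The last expression defines $A_1$ for all $|s|\le1$.

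Let $Q=(0,\ell)^3\subset\mathbb{T}^3$ with $\ell$ irrational, and set
\[
\phi=\ell^3,\qquad A_0=\frac{N-\phi A_1}{1-\phi}.
\]
Since $N$ is nilpotent, we can fix $\ell$ so small that the eigenvalues of $A_0$ have real part less than $1/(4\Wi)$ for all $\theta$ and $|s|\le1$. The matrix
\[
c_0=\frac1\Wi\int_0^\infty \exp(-t/\Wi)\exp(tA_0)\exp(tA_0^T)\,dt
\]
is positive definite, depends smoothly on $(s,\theta)$, and satisfies $\RR(A_0,c_0)=0$. Define
\[
\bc=c_0+(c_1-c_0)1_Q,\qquad \pi=\Delta^{-1}\di\di\bc .
\]

We claim that for every small $s>0$ there are an angle $\theta$ and a smooth solenoidal field $U$ on $\mathbb{T}^3$, of mean zero, such that
\begin{gather}
[1_Q\nabla U]=\phi(A_1-N),\label{cell1}\\
\sym\big[\nabla U\big(\nu\nabla U^T+G\bc-G\pi I\big)\big]=0.\label{cell2}
\end{gather}
Condition \eqref{cell1} says that $N+\nabla U$ has mean $A_1$ on $Q$, and hence mean $A_0$ on the complement. Thus it implies \eqref{phase}. Condition \eqref{cell2} will make the oscillations stationary in the momentum equation.

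\medskip\noindent\emph{Step 2. Solution of the cell equations.}
Since $\Wi>1$, there is $\theta_0$ with $\sin2\theta_0=1/\Wi$ and $\cos2\theta_0\ne0$. For a symmetric matrix $D$, write $\pi_D=\Delta^{-1}\di\di(D1_Q)$. With $e$ taken at $\theta_0$, consider the linear map
\[
\mathcal{T}Y=\big([1_Q\nabla Y],\ \sym[\pi_{e\otimes e}\nabla Y]\big)
\]
on smooth solenoidal fields of mean zero. Its values are pairs consisting of a traceless matrix and a symmetric traceless matrix. These pairs form a space of dimension $13$. We show that $\mathcal{T}$ is onto.

Suppose that such a pair $(X,H)$ is orthogonal to the range. Then $X\nabla1_Q+H\nabla\pi_{e\otimes e}$ is a gradient. No Fourier coefficient of $1_Q$ vanishes, because $\ell$ is irrational. Hence
\[
|n|^2\,n\times Xn+(e\cdot n)^2\,n\times Hn=0
\]
for all $n\in\mathbb{Z}^3$, and so this holds as a polynomial identity. The polynomial $|n|^2$ is irreducible and does not divide $e\cdot n$. Therefore $n\times Hn=|n|^2z$ for a constant vector $z$. Taking the scalar product with $n$ gives $z=0$. Every vector is then an eigenvector of the traceless matrix $H$, so $H=0$. For the same reason $X=0$.

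We can thus fix a $13$-dimensional space $\mathcal{Y}$ of fields on which $\mathcal{T}$ is bijective. The matrix $D=s(c_1-c_0)$ extends smoothly across $s=0$, where it equals $e\otimes e$. Given \eqref{cell1}, we have $[\nabla U\,\bc]=\phi(A_1-N)(c_1-c_0)$. After multiplication by $s/G$, equation \eqref{cell2} becomes
\begin{equation}\label{cell3}
\sym\Big(\phi(A_1-N)D-[\pi_D\nabla U]+\frac{\nu s}{G}[\nabla U\,\nabla U^T]\Big)=0.
\end{equation}
Equations \eqref{cell1} and \eqref{cell3} are $14$ smooth equations for $(U,\theta)\in\mathcal{Y}\times\mathbb{R}$, with parameter $s$.

At $s=0$, the trace of \eqref{cell3} is
\[
\phi\,e\cdot(A_1-N)e=\frac\phi2\Big(\frac1\Wi-\sin2\theta\Big)=0.
\]
This equation does not involve $U$, and $\theta_0$ is a simple root. At $s=0$ and $\theta=\theta_0$, the other $13$ equations prescribe the value of $\mathcal{T}U$. The system therefore has a solution at $s=0$, and its Jacobian in $(U,\theta)$ is block triangular and invertible there. The implicit function theorem proves the claim.

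\medskip\noindent\emph{Step 3. All rates vanish in the limit.}
Fix a small $s>0$, write $U=\curl\Psi$, and form the states \eqref{states}. We show that
\begin{equation}\label{zero}
\Lim\LL_0\av{f}=0\quad\text{for every smooth }f.
\end{equation}
By Lemma \ref{crate}, only the term $\av{a^k\cdot\mathcal{A}}$ needs attention, where $a^k=\p_uf(x,u^k,I)$. Put
\[
\bar a=\p_uf(x,\bar u,I),\qquad H(x)=\p_u^2f(x,\bar u,I),\qquad T^k=\nu(\nabla u^k-N)+G(c^k-\bar c).
\]
The tensor $T^k$ has compact support, and $N$ and $\bar c$ are constant. Hence
\begin{equation}\label{acc}
\av{a^k\cdot\mathcal{A}}=-\av{\nabla\PP a^k:T^k}+\av{(a^k-\PP a^k)\cdot(u^k\cdot\nabla)u^k}.
\end{equation}
The last term tends to zero as $k\to\infty$. Indeed, $a^k\to\bar a$ in $L^2$, while $(u^k\cdot\nabla)u^k$ converges weakly to $(\bar u\cdot\nabla)\bar u=0$.

To compute $\PP a^k$, let
\[
q(x,\xi)=\Delta_\xi^{-1}\big(H(x):\nabla U(\xi)\big),\qquad g^k=\nabla\big(k^{-2}\chi\,q(x,kx)\big).
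\]
Then, uniformly in $x$,
\[
\nabla(a^k-\bar a-g^k)=\chi\,(H\nabla U-\nabla_\xi^2q)(x,kx)+O(k^{-1}).
\]
The leading term is traceless. Thus $a^k-\bar a-g^k$ has compact support and divergence $O(k^{-1})$. By the $H^2$ estimate for the Neumann problem, $\PP$ changes this field by $O(k^{-1})$ in $H^1$. Since $\PP g^k=0$, we obtain
\[
\nabla\PP a^k=\nabla\PP\bar a+\chi\,(H\nabla U-\nabla_\xi^2q)(x,kx)+O(k^{-1})\quad\text{in }L^2 .
\]
Also $T^k=\chi\,\big(\nu\nabla U+G(\bc^\eta-\bar c)\big)(kx)+O(k^{-1})$, and this converges weakly to zero. Letting $k\to\infty$ and then $\eta\to0$ in \eqref{acc}, we get
\[
-\av{\chi^2\big[(H\nabla U-\nabla_\xi^2q):(\nu\nabla U+G\bc)\big]}.
\]
Integration by parts in $\xi$ gives $[\nabla_\xi^2q:\nabla U]=0$ and
\[
[\nabla_\xi^2q:\bc]=[\pi\Delta_\xi q]=H:[\pi\nabla U].
\]
The limit therefore equals
\[
-\av{\chi^2H:\big[\nabla U(\nu\nabla U^T+G\bc-G\pi I)\big]}.
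\]
It vanishes by \eqref{cell2}, because $H$ is symmetric. This proves \eqref{zero}.

\medskip\noindent\emph{Step 4. Conclusion.}
Suppose that $V$ satisfies \eqref{aux}. By \eqref{young}, the integrals $\av{f_j}$ converge under $\Lim$, and so do the coefficients $\p_jF$. Lemma \ref{sep} and \eqref{zero} give $\Lim\LL V=0$. Using \eqref{young} again,
\[
B\ge\Lim\E\ge\frac{G\phi}{2\Wi}\tr(c_1+c_1^{-1}-2I)\ge\frac{G\phi}{2\Wi}\Big(\frac1s-2\Big).
\]
Since $\phi$ does not depend on $s$, this is false for small $s$.
\end{proof}

When $\Wi$ is small, it costs too much dissipation to carry momentum across the whole channel by polymer stress. At high Reynolds number, however, inclined jets can carry it through the interior, and the polymers are needed only near the walls. This leads to our last result.

\begin{Theorem}\label{thm3}
There is a constant $C_0$, depending only on $L_3$, with the following property. Consider the Oldroyd-B model with $\Wi^2\Rey\ge C_0\beta$. Let
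\[
V=F\big(K,\av{u\cdot z_1},\dots,\av{u\cdot z_l},\av{g_1(x,c)},\dots,\av{g_m(x,c)}\big),
\]
where $K=\frac12\av{|u-x_2e_1|^2}$, the $z_j$ are smooth solenoidal fields vanishing on the walls, the $g_j$ are smooth on $\overline\Omega\times\mathbb{S}_+$, and $F$ is $C^1$. Then the supremum of $\E+\LL V$ over all states is infinite.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm2} we may assume $\Wi\le1$. In this proof $C$, $C_1$ and $M$ are absolute constants. Integration by parts gives
\begin{align}
\LL\av{u\cdot z_j}&=\av{\nabla z_j:(u\otimes u-\nu\nabla u-Gc)},\label{modes}\\
\LL K&=\nu+\av{Gc_{12}-u_1u_2}-\av{\nu|\nabla u|^2+Gc:\nabla u}.\label{kin}
\end{align}

\medskip\noindent\emph{Step 1. The mean fields.}
Fix $0<h\le1/4$ such that $L_3/(2\pi h)$ is an integer. Let $\sigma\in C_c^\infty(-\frac12,\frac12)$ equal $1$ for $|x_2|\le\frac12-h$, with $|\sigma|+h|\sigma'|+h^2|\sigma''|\le C$. Define
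\begin{gather*}
w=(e_1-e_2)\sin(x_3/h),\qquad v=\sigma(x_2)w-h\sigma'(x_2)\cos(x_3/h)\,e_3,\\
\rho=\exp\big((x_2-\tfrac12)/h\big)+\exp\big(-(x_2+\tfrac12)/h\big).
\end{gather*}
Then $\di v=0$, $\di(w\otimes w)=0$ and $|v|+h|\nabla v|\le C$. Moreover $\av{\rho}\le2h$ and $h|\rho'|\le\rho$.

Let $n_1,\dots,n_6$ be unit vectors along the six vertex axes of a regular icosahedron. The matrices $n_i\otimes n_i$ form a basis of the symmetric matrices, and their sum is $2I$. Write $v\otimes v-w\otimes w=\sum_it_i\,n_i\otimes n_i$. This tensor is supported within distance $h$ of the walls, so $|t_i|+h|\nabla t_i|\le M\rho$. The functions $\alpha_i^0=t_i+2M\rho$ therefore satisfy
\begin{equation}\label{alpha}
M\rho\le\alpha_i^0\le3M\rho,\qquad h|\nabla\alpha_i^0|\le3\alpha_i^0 .
\end{equation}

For large $\lambda$, define $\bar u$ and $\bar c$ by
\[
\bar u=x_2e_1+\lambda v,\qquad
G\bar c=\bar u\otimes\bar u-\nu(\nabla\bar u+\nabla\bar u^T)-\lambda^2w\otimes w+4M\lambda^2\rho I .
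\]
As $\lambda\to\infty$, we have $\lambda^{-2}G\bar c\to\sum_i\alpha_i^0\,n_i\otimes n_i$ in $C^1$. By direct computation,
\begin{equation}\label{mean}
\di(\bar u\otimes\bar u-\nu\nabla\bar u-G\bar c)=-4M\lambda^2\nabla\rho,\qquad
\nu+\av{G\bar c_{12}-\bar u_1\bar u_2}=\frac{\lambda^2}{2}.
\end{equation}

\medskip\noindent\emph{Step 2. Twelve phases.}
We write $\bar c$ as the mean of twelve positive definite fields $c_i$ such that
\begin{equation}\label{inv}
\tr c_i^{-1}=3,\qquad \det c_i\ \text{is constant}.
\end{equation}
Six of them are the constant matrices $c_{i+6}=(\frac12I+\frac32n_i\otimes n_i)^{-1}$, $1\le i\le6$.

For the other six, put
\[
\kappa=\frac{G}{12\lambda^2},\qquad \alpha_*=\frac12\min_{i,x}\alpha_i^0,\qquad \alpha^*=2\max_{i,x}\alpha_i^0,
\]
and take $\lambda$ so large that $\kappa\le\alpha_*/2$. For $\alpha\in[\alpha_*,\alpha^*]$, the equation
\[
r^2-(3-\kappa/\alpha)r+\alpha/\alpha^*=0
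\]
has discriminant at least $9/4$. Its roots are $r_+\in[2,3]$ and $r_-=\alpha/(\alpha^*r_+)$. They are smooth in $(\alpha,\kappa)$ up to $\kappa=0$, and $|\alpha\,\p_\alpha\log r_\pm|\le C$. Complete $n_i$ to a fixed orthonormal basis. In this basis, let
\[
\Gamma_i(\alpha)=\operatorname{diag}\big(\alpha/\kappa,\ 1/r_-,\ 1/r_+\big).
\]
Then $\tr\Gamma_i^{-1}=3$ and $\det\Gamma_i=\alpha^*/\kappa$.

We seek $c_i=\Gamma_i(\alpha_i(x))$ for $i\le6$. Multiplied by $12\kappa$, the equation $\frac1{12}\sum_{i=1}^{12}c_i=\bar c$ takes the form
\[
\sum_{i=1}^6\alpha_i\,n_i\otimes n_i+\kappa\,S(\alpha_1,\dots,\alpha_6,\kappa)=\lambda^{-2}G\bar c,
\]
where $S$ is smooth up to $\kappa=0$. The left-hand side is a small perturbation of a linear isomorphism. For large $\lambda$ there is therefore a smooth solution, and $\alpha_i\to\alpha_i^0$ in $C^1$ as $\lambda\to\infty$. By \eqref{alpha}, for all twelve phases,
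\begin{equation}\label{loggrad}
\big|\big((\bar u\cdot\nabla)c_i\big)c_i^{-1}\big|\le C\lambda/h .
\end{equation}

Next define
\[
A_i=\frac12\big((\bar u\cdot\nabla)c_i\big)c_i^{-1}+\frac{I-c_i^{-1}}{2\Wi}+Z_ic_i^{-1},
\]
where the $Z_i(x)$ are antisymmetric and $Z_i=0$ for $i\le6$. These matrices satisfy \eqref{phase}, and they are traceless by \eqref{inv}.

The sums $\sum_{i>6}Z_ic_i^{-1}$ exhaust the traceless matrices. To see this, let $X$ be orthogonal to all of them. Then $Xc_i^{-1}$ is symmetric for each $i>6$. These six matrices $c_i^{-1}$ span the symmetric matrices. Hence $X$ is symmetric and commutes with every symmetric matrix, so it is a multiple of $I$. Using a fixed linear right inverse together with \eqref{loggrad}, we can thus choose smooth $Z_i$ so that, for large $\lambda$,
\begin{equation}\label{Ai}
\frac1{12}\sum_{i=1}^{12}A_i=\nabla\bar u,\qquad |A_i|\le C\lambda/h .
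\end{equation}

\medskip\noindent\emph{Step 3. The oscillating velocity.}
Fix disjoint closed rectangular boxes $Q_1,\dots,Q_{11}\subset(0,1)^3$, each of volume $1/12$, and let $Q_{12}$ be their complement in $\mathbb{T}^3$. Fix cutoffs $\vartheta_i\in C_c^\infty((0,1)^3)$ with disjoint supports and with $\vartheta_i=1$ near $Q_i$. Fix also $\Psi_0\in C_c^\infty(Q_{12};\mathbb{R}^3)$ with nonzero curl. For $t\ge0$, set
\[
\Psi(x,\xi)=\frac13\sum_{i=1}^{11}\vartheta_i(\xi)\,\big((A_i-\nabla\bar u)\xi\big)\times\xi+t\,\Psi_0(\xi).
\]
For traceless $X$ we have $\curl(X\xi\times\xi)=3X\xi$. Hence $\nabla\bar u+\nabla_\xi U=A_i$ on $Q_i$ for $i\le11$. By \eqref{Ai}, its mean over $Q_{12}$ is $A_{12}$, for every $t$.

Form the states \eqref{states}. Lemma \ref{crate} gives $\Lim\LL\av{g}=0$ for every smooth $g(x,c)$. The choice $g=\tr c$ yields
\[
\Lim\av{c^k:\nabla u^k}=\frac{\av{\tr\bar c-3}}{2\Wi}.
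\]
By \eqref{young} and \eqref{inv}, the limiting dissipation is
\[
\E_\infty(t):=\Lim\E=\nu\av{\big[|\nabla\bar u+\nabla_\xi U|^2\big]}+\frac{G}{2\Wi}\av{\tr\bar c-3}.
\]
It now follows from \eqref{modes}, \eqref{kin} and \eqref{mean} that
\begin{equation}\label{final}
\Lim\LL\av{u\cdot z_j}=0,\qquad \Lim\LL K=\frac{\lambda^2}{2}-\E_\infty(t).
\end{equation}

\medskip\noindent\emph{Step 4. Balancing the energy.}
By \eqref{alpha} and \eqref{Ai}, for all large $\lambda$,
\[
\E_\infty(0)\le C_1\lambda^2\Big(\frac{\nu}{h^2}+\frac{h}{\Wi}\Big).
\]
Take the largest admissible $h$ not exceeding $\min\{1/4,\Wi/(8C_1)\}$. Since $\Wi\le1$, the ratio $h/\Wi$ is bounded below by a positive constant depending only on $L_3$. The hypothesis reads $\nu\le\Wi^2/C_0$. For large $C_0$ it gives $C_1\nu/h^2\le1/8$, and hence $\E_\infty(0)\le\lambda^2/4$.

The function $\E_\infty$ is continuous and tends to infinity with $t$. We can therefore choose $t$ with $\E_\infty(t)=\lambda^2/2$. By \eqref{final}, the rate of every argument of $F$ then tends to zero, while the arguments themselves converge. Consequently $\Lim(\E+\LL V)=\lambda^2/2$. Since $\lambda$ is arbitrarily large, the theorem follows.
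\end{proof}

\begin{Remark}
In \cite{G} the polymer dissipation is written with $\tr(c-I)$ in place of $\tr(c+c^{-1}-2I)$. Theorems \ref{thm2} and \ref{thm3} hold for that definition too. Lemma \ref{sep} uses only that the dissipation is bounded below, and every phase in both constructions has $\tr c_i^{-1}=3$. In Theorem \ref{thm2}, this follows by multiplying $\RR(A_i,c_i)=0$ by $c_i^{-1}$ and taking the trace.
\end{Remark}

We close with what remains open. For FENE-P a single integral bounds the dissipation throughout parameter space, but the bound grows linearly in $b$ and is lost in the Oldroyd-B limit. For Oldroyd-B, the functionals of Theorem \ref{thm3} can succeed only if $\Wi\le1$ and $\Wi^2\Rey<C_0\beta$. They may still enlarge the region treated in \cite{CCW}, since our results leave the range $\Rey^{-1}\ll\Wi\ll\Rey^{-1/2}$ undecided. We also do not know whether Theorem \ref{thm3} holds for every functional of integral type.

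The principal open question is whether smooth Oldroyd-B flows with $\Wi>1$ can dissipate without bound. On the walls $\nabla u_2=0$, so $c_{22}$ relaxes exponentially to $1$ there. By Theorem \ref{thm1}, a flow with infinite mean dissipation must nevertheless have $m_\delta=\infty$ for every small $\delta$. By Theorem \ref{thm2}, a proof that this cannot happen must use information beyond inequality \eqref{aux} for functionals of integral type. Derivatives of $c$, the history of the deformation, and invariant constraints on the set of states are possible sources of such information.

\end{document}
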